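\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\Met}{\mathcal M}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\bfseries Enumerating metabelian presentations:\\
an elementary proof via two overlapping balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jayadevan recently proved that the finite group presentations which define
metabelian groups form a recursively enumerable set, with witnesses that can
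be checked primitive recursively. We give a short proof from first
principles. It rests on a two-stage test. First derive an explicit finite
list of commutation relations, and let $D$ bound the lengths of the
conjugators used. Then derive the commutation relations up to a length
proportional to $D^2$. All the others follow. The proof uses no modules,
tameness theorem, collection lemma or linear programming.
\end{abstract}

\section{The theorem}
\label{sec:introduction}

Let $F$ be the free group on $X=\{x_1,\ldots,x_n\}$, where $n\ge0$. A finite
presentation $P=\gp{X\mid R}$ defines the group $G(P)=F/\nc R$. Write $\Met$
for the set of finite presentations, on any number of generators, with
$G(P)''=1$. Presentations are coded by natural numbers in the usual way, and
a malformed code does not belong to $\Met$.

\begin{theorem}[Jayadevan {\cite[Theorem~1.1]{J}}]
\label{thm:main}
Some primitive-recursive predicate $V$ satisfies, for all $P$,
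\[
 P\in\Met\quad\Longleftrightarrow\quad\exists c\in\N:\ V(P,c)=1.
\]
Hence $\Met$ is recursively enumerable.
\end{theorem}

The theorem settles Kourovka Problem~17.124 \cite{Notebook} and two problems
of Shpilrain \cite[Problems~4 and~5]{Shpilrain}. The proof in \cite{J}, the
only earlier one we know, imports three results of Bieri and Strebel
\cite{BS}: that finite presentability forces tameness, the description of
tameness by Laurent polynomials, and a collection lemma. It then obtains a
margin for the supports of the polynomials by compactness, checks the margin
by Fourier--Motzkin elimination, builds a covering group, and certifies an
epimorphism onto $G(P)$.

The proof below quotes no result from either paper. It does owe two ideas to
\cite{BS}. To prove that tameness is necessary for finite presentability,
Bieri and Strebel cut a covering complex into two overlapping halves and show
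that one half carries all the loops. To prove that it is sufficient, they
enlarge a Euclidean radius of commutation by moving one of two elements
towards the other. Our contribution is to make the cut \emph{inside} the
induction on the radius, using two large balls in place of the half-spaces.
The balls need only accommodate one derivation of one relation, taken from a
finite list that does not depend on the radius. The tameness condition which
linked the two arguments then disappears, and with it the need to make that
condition effective. The induction hypothesis covers all loops in a ball, so
no collection estimates are needed either.

Sections~\ref{sec:conventions} and~\ref{sec:regions} contain one lemma each.
The test is Proposition~\ref{prop:test}, and
Section~\ref{sec:witnesses} turns it into the predicate $V$.

\section{Conventions and lattice loops}
\label{sec:conventions}

We put $[g,h]=ghg^{-1}h^{-1}$. A \emph{letter} is an element of $X^{\pm1}$.
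Words need not be reduced, and a word also stands for the group element it
represents. A word $w$ has length $|w|$ and exponent-sum vector
$\bar w\in\Z^n$. It describes a lattice path from $0$ to $\bar w$ with vertex
set
\[
 T(w)=\{\bar t: t\text{ is a prefix of }w\}.
\]
Call $w$ \emph{closed} if $\bar w=0$, that is, if $w\in F'$. In that case
$T(w^{-1})=T(w)$. With $\norm\cdot$ the Euclidean norm, set
\[
 B_r=\{p\in\Z^n:\norm p<r\},\qquad
 \A=\{[x,y]:x,y\text{ letters}\}.
\]
The words in $\A$ have length $4$, and their normal closure is $F'$.

Call a word \emph{monotone} if it does not contain both a letter and its
inverse. Each $q\in\Z^n$ is the vector of a monotone word, unique up to the
order of its letters. Such a word has length at most $n\norm q$, and its
vertices have norm at most $\norm q$.

The first lemma adapts to balls the familiar generation of $F'$ by conjugates
of lattice squares; compare Tomaszewski's basis \cite{T} and its geometric
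treatment by Putman \cite{Putman}.

\begin{lemma}[Loops in a ball]
\label{lem:squares}
For each $q\in\Z^n$ let $\tau_q$ be any monotone word with vector $q$. Every
closed word $w$ with $T(w)\subseteq B_r$ lies in the subgroup
\[
 K=\gp{\tau_q\,b\,\tau_q^{-1}:q\in B_r,\ b\in\A}\le F.
\]
\end{lemma}

\begin{proof}
We first show, by induction on length, that all monotone words with a given
vector $q\in B_r$ lie in the coset $K\tau_q$. This is clear for $q=0$.
Otherwise let $tx$ be such a word and write $\tau_q=t'y$, where $x,y$ are
letters. If $x=y$, then $Kt=Kt'$ by induction, and we are done. If $x\ne y$,
delete one $y$ from $t$ to obtain a word $s$. By induction $Kt=Ksy$ and
$Kt'=Ksx$, so
\[
 Ktx=Ksyx=Ksxy\,[y^{-1},x^{-1}]=K\tau_q\,[y^{-1},x^{-1}]=K\tau_q.
\]

Now let $p,\,p+\bar x\in B_r$ for a letter $x$. One of the words $\tau_px$
and $\tau_{p+\bar x}x^{-1}$ is monotone, so $K\tau_px=K\tau_{p+\bar x}$.
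Reading $w$ one letter at a time gives $Kw=K\tau_0=K$.
\end{proof}

\section{Commuting loops in two regions}
\label{sec:regions}

In this section and the next, $S$ is a finite set of closed words and
$H=F/\nc S$. The vector $\bar g\in\Z^n$ is then well defined for $g\in H$.
For $U\subseteq\Z^n$ put
\[
 H_U=\{g\in H: g\text{ is represented by a word }w
        \text{ with }T(w)\subseteq U\}.
\]
The following lemma takes the place of the half-space argument of \cite{BS}.
Its proof writes out a Mayer--Vietoris cocycle.

\begin{lemma}[Two regions]
\label{lem:regions}
Let $U,W\subseteq\Z^n$, and let $u,v$ be closed words with $T(u)\subseteq U$
and $T(v)\subseteq W$. Suppose that
\begin{equation}
\label{eq:derivation}
 [u,v]=\prod_j h_js_j^{\pm1}h_j^{-1}\quad\text{in }F,\qquad s_j\in S,
\end{equation}
where each set $\bar h_j+T(s_j)$ is contained in $U$ or in $W$. Then
$u\in H_W$ or $v\in H_U$.
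\end{lemma}

\begin{proof}
Let $f:H\to\{0,1\}$ be the indicator function of $H_U\cap H_W$; note that
$f(1)=1$. Say that a path in the Cayley graph of $H$ is \emph{over} a set if
$\bar g$ belongs to that set for every vertex $g$ of the path. Give the
oriented edge from $g$ to $gx$ the weight $f(gx)-f(g)$ if it is over $U$, and
the weight $0$ otherwise. Add weights along paths. Reversing an edge negates
its weight, so backtracking contributes nothing.

A path over $U$ from $g$ to $g'$ has weight $f(g')-f(g)$. A path over $W$ has
weight $0$. Indeed, if one of its edges is also over $U$, then crossing that
edge changes neither membership in $H_U$ nor membership in $H_W$. In
particular, closed paths over $U$ and closed paths over $W$ have weight $0$.

Read from $1$, each factor in \eqref{eq:derivation} goes out along $h_j$,
around such a closed path, and back. Hence the path from $1$ labelled $[u,v]$
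has weight $0$. Its corners are $1,u,uv,v$, and its four sides are
alternately over $U$ and over $W$. Therefore
\[
 \bigl(f(u)-f(1)\bigr)+\bigl(f(v)-f(uv)\bigr)=0,
\]
which gives $f(u)+f(v)\ge1$.
\end{proof}

\section{Metabelianity from finitely many commutators}
\label{sec:test}

Put
\begin{equation}
\label{eq:constants}
 L=\max\bigl(\{4\}\cup\{|s|:s\in S\}\bigr),\qquad m=n(L+1).
\end{equation}

\begin{proposition}[Two-stage test]
\label{prop:test}
Suppose that an integer $D\ge m$ has the following properties for all
$a,b\in\A$.
\begin{enumerate}
\item[\textup{(i)}] For every letter $x$, the word
 $[x^mbx^{-m},\,x^{-m}ax^m]$ is equal in $F$ to a product of conjugates
 $hs^{\pm1}h^{-1}$ with $s\in S$ and $|h|\le D$.
\item[\textup{(ii)}] For every word $w$ with $|w|\le nD^2$, we have
 $[a,\,wbw^{-1}]=1$ in $H$.
\end{enumerate}
Then $H$ is metabelian.
\end{proposition}

\begin{proof}
We may assume $n\ge1$. Choose monotone words $\tau_q$ as follows. If
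$\norm q<D^2$, the choice is arbitrary. If $\norm q\ge D^2$, a coordinate of
$q$ of largest absolute value gives a letter $x$ with
\[
 q\cdot\bar x\ge\norm q/n\ge m^2/n\ge2m,
\]
and we order the letters so that $\tau_q=x^m\sigma x^m$ for some word
$\sigma$. We prove by induction on the integer $\norm q^2$ that
\begin{equation}
\label{eq:claim}
 [a,\,\tau_qb\tau_q^{-1}]=1\quad\text{in }H\qquad(a,b\in\A).
\end{equation}
This suffices. By Lemma~\ref{lem:squares}, it shows that $\A$ centralizes
$H'$. The centralizer of $H'$ is normal in $H$, so it then contains the
normal closure of $\A$, which is $H'$.

For $\norm q<D^2$, \eqref{eq:claim} follows from (ii). Let
$r=\norm q\ge D^2$, take $x$ and $\sigma$ as above, and fix $a,b\in\A$. By
the induction hypothesis and Lemma~\ref{lem:squares},
\begin{equation}
\label{eq:hypothesis}
 a\text{ and }b\text{ commute in }H\text{ with every closed word }w
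 \text{ such that }T(w)\subseteq B_r.
\end{equation}
Consider the two balls
\[
 U=z+B_r,\qquad W=-z+B_r,\qquad\text{where }z=q-m\bar x.
\]
If $\norm p\le D$ and $p\cdot z\ge0$, then $\norm{p-z}<r-L$, because $r>L$,
$D^2+m^2\le2r$ and
\[
 \norm{p-z}^2\le D^2+\norm z^2
 \le D^2+r^2-2(L+1)r+m^2
 \le r^2-2Lr<(r-L)^2.
\]
Apply this to $p$ or to $-p$. For $p\in\Z^n$ with $\norm p\le D$ and for
$s\in S\cup\A$, we obtain
\begin{equation}
\label{eq:overlap}
 p+T(s)\subseteq U\ \text{ if }p\cdot z\ge0,\qquad
 p+T(s)\subseteq W\ \text{ if }p\cdot z\le0.
\end{equation}
The case $p=0$ shows that $\pm z\in B_r$.

Put $u=x^mbx^{-m}$ and $v=x^{-m}ax^m$. Since $\bar x\cdot z\ge0$, taking
$p=\pm i\bar x$ with $0\le i\le m$ in \eqref{eq:overlap} gives
$T(u)\subseteq U$ and $T(v)\subseteq W$. Taking $p=\bar h$ shows that the
product in (i) meets the hypothesis of Lemma~\ref{lem:regions}. Thus
$u\in H_W$ or $v\in H_U$.

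Suppose $u=u'$ in $H$, where $T(u')\subseteq W$. Then $u'$ is closed and
\[
 \tau_qb\tau_q^{-1}=(x^m\sigma)\,u'\,(x^m\sigma)^{-1}\quad\text{in }H.
\]
The word on the right runs monotonically to $z$, follows a loop in
$z+W=B_r$, and returns the way it came. It stays in $B_r$, so it commutes
with $a$ by \eqref{eq:hypothesis}. This is \eqref{eq:claim}.

Suppose instead that $v=v'$ in $H$, where $T(v')\subseteq U$. Then $v'$ is
closed and
\[
 \tau_q^{-1}a\tau_q=(\sigma x^m)^{-1}\,v'\,(\sigma x^m)\quad\text{in }H.
\]
This word runs monotonically to $-z$, follows a loop in $-z+U=B_r$, and
returns. It commutes with $b$ by \eqref{eq:hypothesis}, and conjugation by
$\tau_q$ again gives \eqref{eq:claim}.
\end{proof}

\section{Closed relators and witnesses}
\label{sec:witnesses}

The test requires closed relators, and a standard reduction provides them.
The group $F/\nc S$ constructed in the next proof is the pullback of $G(P)$
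and $\Z^n$ over the abelianization of $G(P)$, a device also used in
\cite[\S5]{J}.

\begin{lemma}[Closed relators]
\label{lem:closed}
If $\gp{X\mid R}\in\Met$, there is a finite set $S\subseteq\nc R$ of closed
words such that $F/\nc S$ is metabelian.
\end{lemma}

\begin{proof}
Let $N=\nc R$, and let $M\le N\cap F'$ be the normal closure of the finite
set $S_0=\{[\rho,x]:\rho\in R,\ x\in X\}$. The elements of $R$ are central
modulo $M$, so $N/M$ is a finitely generated abelian group. Its subgroup
$(N\cap F')/M$ is therefore generated by the image of a finite set $S_1$ of
words in $N\cap F'$. For $S=S_0\cup S_1$ we have
$\nc S=N\cap F'\supseteq F''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a finite list $Y$ of words and $k\in\N$, let $\Pi_k(Y)\subseteq F$
consist of the products of at most $k$ conjugates $hy^{\pm1}h^{-1}$ with
$y\in Y$ and $|h|\le k$. These finite sets increase with $k$, and their union
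is $\nc Y$. Membership in $\Pi_k(Y)$ is tested by listing the products and
freely reducing, so it is primitive recursive in all the data.

Decode $c$ as a triple $(S,D,E)$, where $S$ is a finite list of words and
$D,E\in\N$, and compute $m$ from \eqref{eq:constants}. Declare $V(P,c)=1$
exactly when $P=\gp{X\mid R}$ is well formed, $S$ consists of closed words
over $X$, $D\ge m$, and
\begin{alignat}{2}
 s&\in\Pi_E(R)&\qquad&(s\in S),\label{eq:V0}\\
 [x^mbx^{-m},\,x^{-m}ax^m]&\in\Pi_D(S)
   &&(a,b\in\A,\ x\in X^{\pm1}),\label{eq:V1}\\
 [a,\,wbw^{-1}]&\in\Pi_E(S)
   &&(a,b\in\A,\ |w|\le nD^2).\label{eq:V2}
\end{alignat}
Every quantifier here is explicitly bounded, so $V$ is primitive recursive.

If $V(P,c)=1$, then $F/\nc S$ is metabelian by \eqref{eq:V1}, \eqref{eq:V2}
and Proposition~\ref{prop:test}. By \eqref{eq:V0}, $G(P)$ is a quotient of
this group, so $P\in\Met$.

Conversely, let $P\in\Met$ and take $S$ from Lemma~\ref{lem:closed}; this
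fixes $m$. All words of the forms in \eqref{eq:V1} and \eqref{eq:V2} lie in
$F''\subseteq\nc S$. The list of words in \eqref{eq:V1} is finite and does
not depend on $D$, so \eqref{eq:V1} holds for some $D\ge m$. Once $D$ is
fixed, the lists in \eqref{eq:V0} and \eqref{eq:V2} are finite, so both
conditions hold for some $E$. The code $c$ of $(S,D,E)$ satisfies
$V(P,c)=1$.
\end{proof}

\end{document}
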